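\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\overline{\mathbb H}}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sgn}{sgn}

\title{An exact formula for linear slices\\ near the Maskit slice}
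\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fixing the trace $\beta$ of one generator cuts a linear slice out of the
space of Kleinian once-punctured torus groups. Ito studied the limits of
these slices as $\beta\to2$. We determine the slices themselves. For every
complex $\beta\notin[-2,2]$ close to $2$, the entire slice is, in a twist
coordinate, the intersection of the translates of one quasiconformal copy
of the Maskit slice along an explicit arithmetic progression. The copy
depends holomorphically on $\beta$. This gives Ito's convergence theorem
with a uniform error term of sharp order, and corrects the identification
of the tangential limits. The main step is to show that the boundary of the
Maskit slice moves holomorphically over the disk $|\beta-2|<2$, whose
radius is best possible.
\end{abstract}

\section{Introduction}

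Kleinian once-punctured torus groups are classified by their end invariants
\cite{Mi}, but it is difficult to say where they lie in the space of all
representations. Their deformation space self-bumps \cite{Mc} and fails to
be locally connected \cite{Br}, and both phenomena occur where a simple
closed curve becomes parabolic. In this paper we give an exact description
of the part of the deformation space where a given curve is nearly
parabolic.

Let $S$ be a once-punctured torus, with $\pi_1(S)=\langle a,b\rangle$. We
write $R(S)$ for the space of conjugacy classes of irreducible
representations $\pi_1(S)\to\mathrm{PSL}(2,\C)$ sending $[a,b]$ to a
parabolic element, and $AH(S)$ for the closed subset of discrete faithful
ones. The {\it linear slice} for $\beta\in\C$ is
$$
\LL(\beta):=\{\alpha\in\C:\ \tr^2\rho(a)=\alpha^2,\ \tr^2\rho(b)=\beta^2
\text{ for some }\rho\in AH(S)\}.
$$
Put $D:=\{\beta:|\beta-2|<2\}$. For $\beta\in D\sm(0,2]$ write
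$\beta=2\cosh(\lambda/2)$ with $\re\lambda>0$ and $|\im\lambda|<\pi$, and
set
\begin{equation}\label{t}
\zeta=\zeta(\beta):=\frac{4\pi i}{\lambda},\qquad
t_\beta(\mu):=-2i\coth\frac{\lambda}{2}\,\sinh\frac{\lambda\mu}{4}.
\end{equation}
The function $t_\beta$ is even in $\lambda$, so it extends holomorphically
to all $\beta\in D$, with $t_2(\mu)=-i\mu$. It maps $\C$ onto $\C$, and
therefore $\LL(\beta)$ is the image of
$$
\hL(\beta):=t_\beta^{-1}(\LL(\beta)).
$$
The variable $\mu$ is the rescaled complex Fenchel--Nielsen twist of
\cite{PP} and \cite[Section 7]{It}. The set $\M:=\hL(2)$ is the
{\it Maskit slice}, and $\LL(2)=i\M$.

Parker and Parkkonen \cite{PP} studied the convergence of slices to the
Maskit slice as a real $\beta$ decreases to $2$. Ito \cite{It} treated
complex sequences $\beta_n\to2$. He showed that $\LL(\beta_n)\to\LL(2)$ in
the sense of Hausdorff if $\im\zeta(\beta_n)\to\infty$ ({\it horocyclic}
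convergence), and that subsequential limits are proper subsets of $\LL(2)$
if $\im\zeta(\beta_n)$ is bounded ({\it tangential} convergence). He
described the latter limits by means of the sets
$$
\M(\omega):=\bigcap_{k\in\Z}(k\omega+\M),\qquad \im\omega>0,
$$
which come from Bromberg's local model \cite{Br} for $AH(S)$ near an
interior point of $\M$. These results concern limits on compact sets and
give no rate. Individual slices have been studied mainly for real
$\beta>2$. There the Bers--Maskit slices are Jordan domains \cite{KP}, and
the quasifuchsian part of the slice has no components other than the
standard one when $\beta$ is close to $2$, but infinitely many when $\beta$
is large \cite{KY,Ka}.

Our main result replaces the limit by an identity, which holds in the whole
plane and for each complex $\beta$ near $2$.

\begin{thm}\label{main}
There are constants $r,C>0$ and homeomorphisms $F_\beta:\C\to\C$, defined
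for $|\beta-2|<r$, with the following properties.
\begin{enumerate}
\item $F_2$ is the identity, $F_\beta(z)$ is holomorphic in $\beta$, and
$F_\beta$ commutes with $z\mapsto z+2$ and $z\mapsto-z$.
\item $F_\beta$ is $(1+C|\beta-2|)$-quasiconformal, is the identity on $\R$
and on $\{|\im z|\ge3\}$, and satisfies $|F_\beta(z)-z|\le C|\beta-2|$ for
all $z$.
\item If $|\beta-2|<r$ and $\beta\notin[-2,2]$, then
$$
\hL(\beta)=\bigcap_{k\in\Z}\bigl(k\zeta(\beta)+F_\beta(\M)\bigr).
$$
\end{enumerate}
\end{thm}

The maps $F_\beta$ are regular at $\beta=2$. Thus the dependence of the
limit on the manner of approach comes entirely from the explicit
translation $\zeta(\beta)$. We draw three consequences.
\begin{itemize}
\item The sets $\hL(\beta)$ and $\M(\zeta)$ agree outside the closed
$C|\beta-2|$-neighborhood of $\partial\M+\Z\zeta$, and this order is sharp
(Corollary \ref{rate}).
\item If $\im\zeta\ge6$, then $\hL(\beta)$ is the image of $\M(\zeta)$ under
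a nearly conformal homeomorphism of the plane, and $\LL(\beta)$ is locally
connected with exactly two components (Corollary \ref{horo}).
\item Theorem 1.1 of \cite{It} follows. The finer statement
\cite[Theorem 6.6(1)]{It} says that $\LL(\beta_n)\to i\M(\omega)$ whenever
$\zeta(\beta_n)\to\omega$ modulo $2\Z$. We show that this holds for generic
$\omega$, but not for all $\omega$ (Corollary \ref{tan}).
\end{itemize}

The maps $F_\beta$ come from the following theorem. Let $\M^+$ be the part
of $\M$ in the upper half-plane. Its boundary contains a dense set of
cusps, one for each slope $s\in\Q$, at which the curve of slope $s$ is
parabolic.

\begin{thm}\label{motion}
There is a unique holomorphic motion of $\partial\M^+$ in the $\mu$-plane,
parametrized by $\beta\in D$ and based at $\beta=2$, such that for every
$s\in\Q$ the curve of slope $s$ stays parabolic along the trajectory of the
cusp of slope $s$. It commutes with $\mu\mapsto\mu+2$, and it extends to no
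larger disk centered at $2$.
\end{thm}

In contrast with the radius of $D$, the constant $r$ is not explicit, since
it depends on the constants in Minsky's Pivot Theorem.

Let us explain the idea of the proof. A cusp is a root of a polynomial
equation, and the implicit function theorem moves it for a short while as
$\beta$ varies. We have to move all the cusps over a common disk, without
collisions. The trajectories leave $AH(S)$, for instance when
$\beta\in(0,2)$, so we cannot use discreteness. We use a pattern of signs
instead. At the cusp of slope $s$, the Farey approximants to the right of
$s$ have traces in the first quadrant, and those to the left have traces in
the fourth quadrant. Trace identities show that this pattern cannot
degenerate while $\beta\in D$. Two cusps cannot collide, because a common
approximant between their slopes would have its trace in both quadrants.
Once the motion is known, Minsky's classification and a connectedness
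argument show which region it bounds.

The sign pattern is suggested by J{\o}rgensen's theory \cite{Jo} and by
Gu\'eritaud's positively oriented triangulations \cite{Gu}. It is close to
the handedness of holonomies used by Gu\'eritaud and Schleimer
\cite[Section 3]{GS}. Our proofs do not rely on these works, and are
written in Bowditch's language of Markoff maps \cite{Bo}.

Section 2 fixes coordinates and states the known results that we use.
Section 3 establishes the sign pattern. In Section 4 we prove Theorem
\ref{motion} and construct $F_\beta$, and in Section 5 we prove the formula
in Theorem \ref{main}. Section 6 contains the applications to convergence.

\section{Spaces of representations}

This section introduces the coordinates $(\beta,\mu)$ and recalls the
relation between traces and end invariants.

\subsection{Markoff maps}

We label the non-peripheral simple closed curves on $S$ by slopes in
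$\Q\cup\{\infty\}$, so that $b$ has slope $\infty$ and $b^{-n}a$ has slope
$n$. The slopes are the vertices of the Farey triangulation. A
{\it Markoff map} is a function $\phi:\Q\cup\{\infty\}\to\C$ such that
\begin{equation}\label{edge}
z+z'=xy,\qquad zz'=x^2+y^2
\end{equation}
whenever $x,y$ are its values at the ends of an edge and $z,z'$ are its
values at the two vertices opposite to that edge. Markoff maps correspond
bijectively to the solutions
$(\beta,x,y)=(\phi(\infty),\phi(1),\phi(0))$ of
\begin{equation}\label{markoff}
x^2+y^2+\beta^2=\beta xy,
\end{equation}
and each $\phi(s)$ is a polynomial in $\beta,x,y$. The non-zero Markoff
maps are the trace functions of the lifts to $\mathrm{SL}(2,\C)$ of
elements of $R(S)$. They form a four-fold covering of $R(S)$, whose deck
transformations change the signs of two of $\beta,x,y$. Positive real
solutions give discrete faithful Fuchsian representations. See \cite{Bo}
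for these facts.

We denote by $\X$ the smooth complex surface of Markoff maps with
$\phi(\infty)\in D$.

\subsection{The coordinates $(\beta,\mu)$}

For $(\beta,\mu)\in D\times\C$, the addition formulas show that
$$
\phi_{\beta,\mu}(\infty)=\beta,\qquad
\phi_{\beta,\mu}(n)=t_\beta(\mu-2n)\quad(n\in\Z)
$$
defines a Markoff map $\phi_{\beta,\mu}$. Let $\rho_{\beta,\mu}\in R(S)$ be
the corresponding representation.

\begin{lem}\label{coord}
\begin{enumerate}
\item Every $\phi\in\X$ with $\beta=\phi(\infty)\ne2$ equals
$\phi_{\beta,\mu}$ for some $\mu$, which is unique modulo $8\pi i/\lambda$.
\item The map $D\times\C\to\X$, $(\beta,\mu)\mapsto\phi_{\beta,\mu}$, is
locally biholomorphic.
\item Let $\beta\mapsto(\beta,x(\beta),y(\beta))\in\X$ be holomorphic on
$D$, with $x(2)-y(2)=2i$. Then this map is
$\beta\mapsto\phi_{\beta,f(\beta)}$ for a holomorphic function $f:D\to\C$.
\end{enumerate}
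\end{lem}

\begin{proof}
Let $\lambda$ range over
$\tilde D=\{\lambda:|\im\lambda|<\pi,\ 2\cosh(\lambda/2)\in D\}$. This is a
bounded simply connected domain, which covers $D$ twice with a branch point
at $0$. For $(\beta,x,y)\in\X$ put
$$
G(\lambda):=\frac{2x-\beta y}{2i\beta}+\frac{iy}{2}\tanh\frac\lambda2 .
$$
Equation \eqref{markoff} gives $G(\lambda)G(-\lambda)=1$. Also
$2t_\beta(\mu-2)-\beta t_\beta(\mu)=2i\beta\cosh(\lambda\mu/4)$. Hence for
$\lambda\neq0$ the two equations $y=t_\beta(\mu)$, $x=t_\beta(\mu-2)$ are
equivalent to $e^{\lambda\mu/4}=G(\lambda)$. This proves 1. Since
$|8\pi i/\lambda|$ is bounded below and $t_2$ is injective, the map in 2 is
locally injective, and so it is locally biholomorphic. In 3, $G$ is a
holomorphic function on $\tilde D$ without zeros, and $G(0)=1$. Its
logarithm vanishing at $0$ is odd. Thus $f=(4/\lambda)\log G$ is even and
holomorphic, and descends to $D$.
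\end{proof}

It follows that $(\beta,\mu)\mapsto\rho_{\beta,\mu}$ is a local
homeomorphism into $R(S)$. For $\beta\in D\sm(0,2]$ we have
$t_\beta(\mu+\zeta)=-t_\beta(\mu)$, and
$\rho_{\beta,\mu}=\rho_{\beta,\mu'}$ if and only if $\mu-\mu'\in\Z\zeta$.
Moreover
\begin{equation}\label{sym}
\phi_{\beta,\mu+2}(s+1)=\phi_{\beta,\mu}(s),\qquad
\phi_{\beta,-\mu}(-s)=\pm\phi_{\beta,\mu}(s),
\end{equation}
and these two symmetries are induced by automorphisms of $\pi_1(S)$. Since
$t_\beta(\mu')=\pm t_\beta(\mu)$ exactly when $\mu'\in\pm\mu+\Z\zeta$, we
obtain
$$
\hL(\beta)=\{\mu:\rho_{\beta,\mu}\in AH(S)\}.
$$
This set is invariant under $\mu\mapsto-\mu$ and under translation by $2$
and by $\zeta$.

\subsection{End invariants and the Maskit slice}

Let $\HH$ be the upper half-plane and $\cH:=\HH\cup\R$. We identify $\HH$
with the Teichm\"uller space of $S$, so that rational boundary points are
the slopes. Let $\Delta$ be the diagonal of $(\R\cup\{\infty\})^2$.

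\begin{thm}[Minsky \cite{Mi}]\label{minsky}
The inverse of the end invariant map is a continuous bijection
$Q:(\cH\cup\{\infty\})^2\sm\Delta\to AH(S)$. It has the following
properties.
\begin{enumerate}
\item $Q(\HH\times\HH)$ is the set of quasifuchsian representations, which
is open in $R(S)$. The curve of slope $s$ is parabolic in $Q(\nu,\nu')$ if
and only if $s\in\{\nu,\nu'\}$.
\item For a sequence $(\nu_n,\nu_n')\in(\cH\times\cH)\sm\Delta$, the squared
trace of $b$ in $Q(\nu_n,\nu_n')$ tends to $4$ if and only if
$|\nu_n-\overline{\nu_n'}|\to\infty$.
\end{enumerate}
\end{thm}

The continuity is Theorem B of \cite{Mi}. Statement 2 is the only part of
the Pivot Theorem \cite[Theorem 4.1]{Mi} that we need. That theorem says
that short curves are pivots, and that when $b$ is a pivot, $2\pi i/\lambda$
is within a universal hyperbolic distance of $\nu-\overline{\nu'}+i$.

We also use the standard description of the Maskit slice
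\cite{KS,Mi,Wr}. We have $\M=\M^+\sqcup(-\M^+)$ and
\begin{equation}\label{strip}
\{\im\mu>2\}\subset\M^+\subset\{\im\mu\ge1\}.
\end{equation}
With a suitable order of the two ends, the equation
$Q(\nu,\infty)=\rho_{2,m(\nu)}$ defines a homeomorphism $m:\cH\to\M^+$. It
maps $\HH$ conformally onto $\inte\M^+$ and $\R$ onto $\partial\M^+$, with
$m(\nu+1)=m(\nu)+2$ and $m(0)=2i$. As $m$ descends to a conformal map
between punctured disks,
\begin{equation}\label{M}
M:=\sup_{\nu\in\cH}|m(\nu)-2\nu|<\infty .
\end{equation}
The {\it cusp of slope} $s\in\Q$ is $m(s)$. By \eqref{sym} and Theorem
\ref{minsky}, $Q(\infty,s)=\rho_{2,-m(-s)}$.

\begin{thm}[Keen and Series \cite{KS}]\label{ray}
For each $s\in\Q$ there is an open arc in $\M^+$, the pleating ray of slope
$s$, on which $\phi_{2,\mu}(s)$ is real and has modulus greater than $2$.
At one end it converges to $m(s)$. At the other end it tends to infinity,
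asymptotically to the line $\re\mu=2s$.
\end{thm}

\section{Signs of traces along a Farey path}

Here we introduce the sign pattern, show that it is a closed condition, and
verify it at the cusps of the Maskit slice. We fix a rational number
$s\in(0,1)$ throughout the section.

\subsection{Positive Markoff maps}

Let $[u_1,v_1]=[0,1]$. Given $[u_j,v_j]$, let $c_j$ be the Farey mediant of
its endpoints. If $c_j\ne s$, let $[u_{j+1},v_{j+1}]$ be whichever of
$[u_j,c_j]$ and $[c_j,v_j]$ contains $s$. The process stops with $c_n=s$.
We call the $u_j$ and $v_j$ the {\it ancestors} of $s$. Let $d_1=\infty$,
and let $d_{j+1}$ be the endpoint of $[u_j,v_j]$ which is discarded at step
$j$. For a Markoff map $\phi$ put
$$
x_j=\phi(v_j),\quad y_j=\phi(u_j),\quad z_j=\phi(d_j),\quad z_j'=\phi(c_j)
\qquad(1\le j\le n).
$$
These four numbers satisfy \eqref{edge}.

\begin{defn}
A map $\phi\in\X$ is {\it $s$-positive} if $\phi(s)\in[2,\infty)$, every
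$x_j$ lies in the open first quadrant, and every $y_j$ lies in the open
fourth quadrant. It is {\it weakly $s$-positive} if the same holds with
closed quadrants.
\end{defn}

\begin{prop}\label{closed}
A weakly $s$-positive map which is not real-valued is $s$-positive.
\end{prop}

The disk $D$ enters through the following lemma.

\begin{lem}\label{disk}
Let $(\beta,x,y)$ satisfy \eqref{markoff}, with $y>0$ and $x,\beta\ne0$.
Suppose that $0\le\arg x\le\arg\beta<\pi/2$ and $\arg\beta>0$. Then
$\beta\notin D$.
\end{lem}

\begin{proof}
Put $\psi=\arg\beta$ and $\theta=\psi-\arg x\in[0,\psi]$. Multiply
\eqref{markoff} by $e^{-2i\psi}$ and take imaginary parts:
$$
|x|^2\sin2\theta+y^2\sin2\psi=|\beta|\,|x|\,y\sin\theta .
$$
The left side is positive, so $\theta>0$ and
$$
|\beta|=2\cos\theta\,\frac{|x|}{y}
+2\cos\psi\,\frac{\sin\psi}{\sin\theta}\,\frac{y}{|x|}
\ge2\cos\psi\left(\frac{|x|}y+\frac y{|x|}\right)\ge4\cos\psi .
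$$
But points of $D$ satisfy $|\beta|<4\cos\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
{\it Real parts.} We claim that $\re z_j>0$ implies $\re x_j>0$ and
$\re y_j>0$. Since $z_1=\beta\in D$ and $z_{j+1}\in\{x_j,y_j\}$, the claim
then applies to every $j$.

Assume $\re z_j>0$. All the $z_k$ and $z_k'$ have non-negative real part.
In particular $x_jy_j=z_j+z_j'\neq0$. Suppose that $z_j'=0$. Then $j<n$ and
$z_{j+1}+z_{j+1}'=x_{j+1}y_{j+1}=0$. Hence $z_{j+1}$, which is one of
$x_j,y_j$, is purely imaginary. Since $x_j^2+y_j^2=z_jz_j'=0$, the other
one is real. Then $z_j=x_jy_j$ is purely imaginary, a contradiction. So
$z_j'\ne0$, and
$$
\frac{x_j}{y_j}+\frac{y_j}{x_j}=\left(\frac1{z_j}+\frac1{z_j'}\right)^{-1}
$$
has positive real part. Therefore $\re(x_j/y_j)>0$. As
$-\pi/2\le\arg y_j\le0\le\arg x_j\le\pi/2$, this gives
$\arg x_j-\arg y_j<\pi/2$, and the claim follows.

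{\it Imaginary parts.} Let $u<s$ be an ancestor, let $y=\phi(u)$, and let
$k\le j\le l$ be the full range of indices with $u_j=u$. In the sequence
$$
z_k,\ x_k,\ x_{k+1},\ \dots,\ x_l,\ z_l'
$$
the two neighbors of each $x_j$ have sum $yx_j$, by \eqref{edge}. Multiply
this relation by $\overline{x_j}$, add over $j$, and take imaginary parts.
The inner terms cancel in conjugate pairs, leaving
\begin{equation}\label{green}
(\im y)\sum_{j=k}^l|x_j|^2
=\im(z_k\overline{x_k})+\im(z_l'\overline{x_l})
\le\im(z_k\overline{x_k}).
\end{equation}
The inequality holds because $z_l'$ is either $y_{l+1}$ or $\phi(s)$, so
that $z_l'$ and $\overline{x_l}$ both lie in the closed fourth quadrant.

First take $u=0$, so that $k=1$. If $y_1$ is real, then \eqref{green} gives
$\im(\beta\overline{x_1})\ge0$, that is,
$0\le\arg x_1\le\arg\beta<\pi/2$. If $\arg\beta=0$, then $\phi$ is
real-valued. If $\arg\beta>0$, then $\beta\notin D$ by Lemma \ref{disk}.
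Both are excluded, so $\im y_1<0$. The map
$v\mapsto\overline{\phi(1-v)}$ is weakly $(1-s)$-positive, with the roles
of left and right exchanged. Applying the same argument to it gives
$\im x_1>0$.

Now suppose that $2\le k\le n$ and $\im y_{k-1}<0<\im x_{k-1}$. If the new
ancestor $c_{k-1}$ is $u_k$, then $z_k=y_{k-1}$ and $x_k=x_{k-1}$. The
right side of \eqref{green} is then negative, so $\im y_k<0$. The case
$c_{k-1}=v_k$ is symmetric. This completes the induction.
\end{proof}

Note that a Markoff map which takes the value $2$ is not real-valued: by
the Markoff equation, the other two values on an adjacent triangle differ
by $\pm2i$.

We also need a bound, which comes from the usual growth argument for
Markoff maps (compare \cite{Bo}).

\begin{lem}\label{bound}
If $\phi\in\X$ and $\phi(s)=2$, then $|\phi(0)|,|\phi(1)|<14$.
\end{lem}

\begin{proof}
Suppose that $|x_1|,|y_1|>3$. Since $|\beta|<4$, we have
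$|z_1'|>\max(|x_1|,|y_1|)$. If $|x_j|,|y_j|>3$ and
$|z_j'|>\max(|x_j|,|y_j|)$, then
$|z_{j+1}'|\ge|x_{j+1}y_{j+1}|-|z_{j+1}|>2|z_j'|$, so the same inequalities
hold for $j+1$. This leads to $|\phi(s)|>3$. Hence one of $x_1,y_1$ has
modulus at most $3$. By \eqref{markoff}, the modulus $T$ of the other
satisfies $T^2\le12T+25$, and so $T<14$.
\end{proof}

\subsection{The cusps of the Maskit slice}

Write $P_v(\mu):=\phi_{2,\mu}(v)$. For $v=p/q$ in lowest terms, induction
with \eqref{edge} gives the well-known expansion
\begin{equation}\label{top}
P_v(\mu)=\bigl(-i(\mu-2v)\bigr)^q+(\text{terms of degree at most }q-2).
\end{equation}

\begin{lem}\label{cusp}
The cusp $m(s)$ is the only root of $P_s(\mu)=2$ for which $\phi_{2,\mu}$
is $s$-positive, and it is a simple root.
\end{lem}

\begin{proof}
Let $A$ be the set of $\mu$ such that $\phi_{2,\mu}$ is $s$-positive. It is
open in $P_s^{-1}([2,\infty))$ by definition, and closed by Proposition
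\ref{closed}. Hence the number of roots of $P_s=\tau$ in $A$, counted with
multiplicity, does not depend on $\tau\in[2,\infty)$.

Let $q$ be the denominator of $s$, and take $\tau=T^q$ with $T$ large. By
\eqref{top} the roots are simple and have the form
$\mu=2s+i\eta T+O(1/T)$, where $\eta^q=1$. The conditions on $P_0$ and
$P_1$ say that $A\subset\{0<\re\mu<2,\ \im\mu>0\}$, so only the root with
$\eta=1$ can lie in $A$. At this root, an ancestor $v$ with denominator
$q'$ satisfies
$$
P_v(\mu)=T^{q'}\left(1+\frac{2iq'(v-s)}{T}+O(T^{-2})\right).
$$
So this root lies in $A$, and the number of roots in $A$ is one for every
$\tau\ge2$.

Far out along the pleating ray of Theorem \ref{ray}, $P_s$ is large and
positive by \eqref{top}, and $\mu$ is the root with $\eta=1$. The ray is
therefore a connected subset of $P_s^{-1}([2,\infty))$ which meets $A$. It
follows that the ray and its endpoint $m(s)$ lie in $A$.
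\end{proof}

\section{Holomorphic motion of the Maskit slice}

In this section we move the cusps first, then the curve $\partial\M^+$, and
finally the whole plane.

Recall that a {\it holomorphic motion} of a set $A\subset\hat\C$ over the
unit disk is a family of injections $A\to\hat\C$ which is the identity at
the parameter $0$ and has holomorphic trajectories. By the $\lambda$-lemma
\cite{MSS} it extends to a jointly continuous holomorphic motion of
$\overline A$. By S{\l}odkowski's theorem \cite{Sl} it extends to a
holomorphic motion of $\hat\C$. At a parameter of modulus $\kappa$, the
extension is a $\frac{1+\kappa}{1-\kappa}$-quasiconformal homeomorphism.

\subsection{Moving the cusps}

We define the ancestors of any non-integral rational number by translation
from $(0,1)$, and we declare the ancestors of an integer $n$ to be $n\pm1$.

\begin{prop}\label{fs}
There are holomorphic functions $f_s:D\to\C$, for $s\in\Q$, with
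$f_s(2)=m(s)$ and $f_{s+1}=f_s+2$, such that the following hold.
\begin{enumerate}
\item The map $\phi=\phi_{\beta,f_s(\beta)}$ satisfies $\phi(s)=2$, and
$\sgn\im\phi(v)=\sgn(v-s)$ whenever $v$ is $s$ or an ancestor of $s$.
\item The graph of $f_s$ is open and closed in
$\{(\beta,\mu)\in D\times\C:\phi_{\beta,\mu}(s)^2=4\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{sym} we may assume $0\le s<1$. For $s>0$, let $V_s$ be the set of
$s$-positive maps with $\phi(s)=2$. By Proposition \ref{closed}, it is open
and closed in the zero set of the holomorphic function $\phi(s)-2$ on $\X$.
So it is an analytic subset of $D\times\C^2$ without isolated points. By
Lemma \ref{bound}, the projection $V_s\to D$ is proper. Its fibers are
compact analytic subsets of $\C^2$, hence finite. Thus $V_s$ is a curve,
and the projection is a finite branched covering.

A point of $V_s$ over $\beta=2$ satisfies $\phi(1)-\phi(0)=\pm2i$, and
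positivity forces the sign $+$. So it has the form $\phi_{2,\mu}$. By Lemma
\ref{cusp}, the fiber over $2$ is the single point $\phi_{2,m(s)}$. Since
$P_s'(m(s))\ne0$, Lemma \ref{coord}(2) and the implicit function theorem
show that $V_s$ is a graph over the $\beta$-plane near this point. The
covering therefore has degree one, and $V_s$ is the image of a holomorphic
section $D\to\X$.

For $s=0$, the set $\{\phi(0)=2\}$ consists of the two disjoint sections
$\phi(1)=\beta\pm2i$. Let $V_0$ be the one with the sign $+$. On it
$\phi(\pm1)=\beta\pm2i$, and these values have imaginary parts of the
required signs because $|\im\beta|<2$.

In both cases Lemma \ref{coord}(3) provides $f_s$, and 1 holds. Statement 2
holds because $V_s$ is open in $\{\phi(s)^2=4\}$ and
$(\beta,\mu)\mapsto\phi_{\beta,\mu}$ is locally injective.
\end{proof}

\subsection{Moving the boundary}

\begin{proof}[Proof of Theorem \ref{motion}]
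Let $s<s'$ be rational numbers in $[0,2]$. There is a slope $v\in[s,s']$
which, for each of $s$ and $s'$, is either equal to it or one of its
ancestors. Indeed, if $1\in[s,s']$, take $v=1$. Otherwise, if $[s,s']$
contains $0$ or $2$, take that integer. In the remaining case $s$ and $s'$
lie between the same consecutive integers, and we take the first mediant in
their common Farey subdivision which falls in $[s,s']$. Since
$\sgn(v-s)\ne\sgn(v-s')$, Proposition \ref{fs}(1) shows that
$$
f_s(\beta)\ne f_{s'}(\beta)\qquad\text{for all }\beta\in D.
$$

By the $\lambda$-lemma, $s\mapsto f_s(\beta)$ extends to an injection
$\gamma_\beta:[0,2]\to\C$, jointly continuous and holomorphic in $\beta$,
with $\gamma_2=m$. We extend it to $\R$ by the relation
$\gamma_\beta(u+1)=\gamma_\beta(u)+2$, which already holds for $u\in[0,1]$.

To see that the extension is injective we use the chord theorem \cite{Ho}:
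a plane continuum with a chord of length $L$ has a parallel chord of length
$L/k$ for every integer $k\ge1$. If injectivity fails, then
$\gamma_\beta(u)=\gamma_\beta(v)+2k$ for some $u,v\in[0,c]$, with $c<1$ and
$k\ge1$. So there are $u',v'\in[0,c]$ with
$\gamma_\beta(u')=\gamma_\beta(v')+2=\gamma_\beta(v'+1)$. This contradicts
injectivity on $[0,2]$.

Thus $m(u)\mapsto\gamma_\beta(u)$ is the required motion. It is unique by
Proposition \ref{fs}(2) and the density of the cusps. Finally,
$t_\beta(f_0(\beta))=2$, while $\coth(\lambda/2)\to0$ as $\beta\to0$. Hence
$f_0(\beta)\to\infty$ as $\beta\to0$, and the disk cannot be enlarged.
\end{proof}

\subsection{The maps $F_\beta$}\label{F}

By \eqref{strip} and periodicity, there is $r_0\in(0,2)$ such that
$\gamma_\beta(\R)\subset\{0<\im z<3\}$ for $|\beta-2|<r_0$. Over this disk,
extend the motion by the identity on $\{\im z\le0\}\cup\{\im z\ge3\}$.
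Under $z\mapsto e^{\pi iz}$ it descends to a motion of a subset of $\hat\C$
which fixes neighborhoods of $0$ and $\infty$. Extend this by
S{\l}odkowski's theorem and lift it to $\C$, starting with the identity at
$\beta=2$. We let $F_\beta$ be the lift on $\cH$, and put
$F_\beta(z)=-F_\beta(-z)$ on the lower half-plane. Then
\begin{equation}\label{Fm}
F_\beta(m(u))=\gamma_\beta(u)\qquad(u\in\R),
\end{equation}
and $(\beta,z)\mapsto(\beta,F_\beta(z))$ is a homeomorphism.

Put $\kappa=|\beta-2|/r_0$. The holomorphic function
$g(\beta)=F_\beta(z)-z$ vanishes at $2$ and satisfies $\im g<3$. The
Schwarz lemma, applied to $g/(6i-g)$, gives $|g|\le6\kappa/(1-\kappa)$.
Hence statements 1 and 2 of Theorem \ref{main} hold for $|\beta-2|<r_0/2$,
with $C=12/r_0$.

\section{Main result}

We now prove statement 3 of Theorem \ref{main}. Set
$$
\M_\beta^+:=F_\beta(\M^+),\qquad
Y_\beta:=\M_\beta^+\cap(\zeta-\M_\beta^+).
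$$

\begin{thm}\label{exact}
There is $r>0$ such that, if $|\beta-2|<r$ and $\beta\notin[-2,2]$, then
$$
\hL(\beta)=\bigcup_{k\in\Z}(k\zeta+Y_\beta)
=\bigcap_{k\in\Z}\bigl(k\zeta+F_\beta(\M)\bigr).
$$
In particular, $\LL(\beta)$ is non-empty if and only if
$\zeta\in\M_\beta^++\M_\beta^+$.
\end{thm}

\subsection{The two ends in coordinates}

Choose $r_1>0$ such that $Cr_1\le0.1$ and such that $\hL(\beta)$ does not
meet $\{|\im\mu|\le0.9\}$ when $|\beta-2|<r_1$. This is possible by
\eqref{strip}, because $AH(S)$ is closed and the slices are $2$-periodic.

For such a $\beta\notin(0,2]$, call $\mu$ {\it normalized} if
$0<\im\mu<\im\zeta$. Every point of $\hL(\beta)$ has exactly one normalized
translate by $\Z\zeta$, and that translate satisfies
$0.9<\im\mu<\im\zeta-0.9$. Consequently,
\begin{equation}\label{norm}
\text{every $\mu\in\hL(\beta)$ with $0<\im\mu<2.7$ is normalized.}
\end{equation}

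By Theorem \ref{minsky}(2), we can choose $K>0$ such that on
$$
E:=\{(\nu,\nu')\in\cH\times\cH:|\nu-\overline{\nu'}|>K\}
$$
the trace of $b$ is $\pm\beta$ with $|\beta-2|<r_1$. By the same statement,
there is $r_2\in(0,r_1)$ such that every element of $AH(S)$ with
$0<|\beta-2|<r_2$ belongs to $Q(E)$. For $(\nu,\nu')\in E$ we write
$Q(\nu,\nu')=\rho_{\beta,\mu}$ with $\mu$ normalized. The map
$(\beta,\mu)\mapsto\rho_{\beta,\mu}$ is an open embedding on normalized
pairs, so $\beta$ and $\mu$ are continuous functions on $E$.

\begin{lem}\label{ends}
Let $(\nu,\nu')\in E$. If $\nu$ is real, then $\mu=\gamma_\beta(\nu)$. If
$\nu'$ is real, then $\zeta-\mu=\gamma_\beta(-\nu')$.
\end{lem}

\begin{proof}
By continuity it suffices to treat rational values. Let $\nu=s\in\Q$. On
the connected set $\{\nu':(s,\nu')\in E\}$ we have
$\phi_{\beta,\mu}(s)^2=4$. As $\nu'\to\infty$, $Q(s,\nu')$ tends to
$\rho_{2,m(s)}$. So it equals $\rho_{\beta,\mu_1}$ with
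$(\beta,\mu_1)\to(2,m(s))$. Since $1\le\im m(s)\le2$, \eqref{norm} shows
that $\mu_1=\mu$ for large $\nu'$. By Proposition \ref{fs}(2), the equality
$\mu=f_s(\beta)$ holds for large $\nu'$, and then on the whole connected
set.

Next let $\nu'=s\in\Q$. As $\nu\to\infty$, we can write
$Q(\nu,s)=\rho_{\beta,-\mu_1}$ with $(\beta,\mu_1)\to(2,m(-s))$. The point
$\mu_1$ lies in $\hL(\beta)$ and is eventually normalized by \eqref{norm},
so $\mu=\zeta-\mu_1$. By \eqref{sym}, we have
$\phi_{\beta,\zeta-\mu}(-s)^2=4$ whenever $(\nu,s)\in E$. The same argument
now gives $\zeta-\mu=f_{-s}(\beta)$.
\end{proof}

For real $\beta>2$ the triple of $\phi_{\beta,\zeta/2}$ is
$(\beta,\ \beta\coth(\lambda/2),\ 2\coth(\lambda/2))$, so
$\rho_{\beta,\zeta/2}$ is Fuchsian. These representations will serve as
base points in two connectedness arguments.

\begin{lem}\label{subset}
We have $\mu\in Y_\beta$ for every $(\nu,\nu')\in E$.
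\end{lem}

\begin{proof}
Consider the continuous functions $w=F_\beta^{-1}(\mu)$ and
$w'=F_\beta^{-1}(\zeta-\mu)$ on $E$. The subset
$E^\circ=E\cap(\HH\times\HH)$ is connected and dense, as one sees by moving
both coordinates vertically upward.

If $w$ or $w'$ lies on $\partial\M^+$, then by \eqref{Fm} the point $\mu$
is a limit of points of the form $f_s(\beta)$ or $\zeta-f_s(\beta)$. At
each of these some simple closed curve has trace $\pm2$, so none of them is
quasifuchsian. As the quasifuchsian set is open, $w$ and $w'$ avoid
$\partial\M^+$ on $E^\circ$.

For real $\beta>2$ close enough to $2$, the representation
$\rho_{\beta,\zeta/2}$ lies in $Q(E^\circ)$ and has
$w=w'=\zeta/2\in\inte\M^+$. Hence $w,w'\in\inte\M^+$ on all of $E^\circ$,
and $w,w'\in\M^+$ on $E$.
\end{proof}

\subsection{Prescribing the two ends}

For the opposite inclusion we recover $\beta$ from the pair $(w,w')$. Note
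that $\beta=2\cos(2\pi/\zeta)$. Choose $K_0>4$ such that
$|2\cos(2\pi/\zeta)-2|<r_2$ for all complex $\zeta$ with $|\zeta|>K_0$.

\begin{lem}\label{glue}
Let $w,w'\in\M^+$ and $|w+w'|>K_0+1$. Then the equation
$$
\zeta=F_\beta(w)+F_\beta(w'),\qquad\text{where }\beta=2\cos(2\pi/\zeta),
$$
has exactly one solution with $|\zeta|>K_0$. It depends continuously on
$(w,w')$. Moreover $\beta\notin(0,2]$, $\zeta=\zeta(\beta)$, and
$F_\beta(w)$ is normalized.
\end{lem}

\begin{proof}
On $\{|\zeta|>K_0\}$ the right side is holomorphic in $\zeta$ and differs
from $w+w'$ by at most $0.2$. Rouch\'e's theorem on the circle
$|\zeta-w-w'|=1$ gives existence and uniqueness, and continuity follows.
Both $F_\beta(w)$ and $F_\beta(w')$ have positive imaginary part. Hence
$\lambda=4\pi i/\zeta$ has $\re\lambda>0$ and $|\lambda|<\pi$, which gives
the last assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
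With $M$ as in \eqref{M}, let
$$
Z:=\{(\nu_1,\nu_2)\in\cH\times\cH:2|\nu_1+\nu_2|>K_0+2M+1\}.
$$
For $(\nu_1,\nu_2)\in Z$, apply Lemma \ref{glue} to $w=m(\nu_1)$ and
$w'=m(\nu_2)$, and put
$$
\Theta(\nu_1,\nu_2):=\rho_{\beta,\mu},\qquad\mu=F_\beta(w).
$$
The map $\Theta:Z\to R(S)$ is continuous. As before,
$Z^\circ=Z\cap(\HH\times\HH)$ is connected and dense in $Z$.

Let $U\subset Z^\circ$ be the open set on which $\Theta$ is quasifuchsian.
It is non-empty: for $w=w'=iT$ with $T$ large, the solution is $\zeta=2iT$,
and $\Theta$ is the Fuchsian representation $\rho_{\beta,\zeta/2}$.

We show that $U$ is closed in $Z^\circ$. At a limit point of $U$ in
$Z^\circ$, the value of $\Theta$ lies in $AH(S)$ and has $0<|\beta-2|<r_2$.
So it equals $Q(\nu,\nu')$ for some $(\nu,\nu')\in E$. If $\nu$ or $\nu'$
were real, then Lemma \ref{ends} and \eqref{Fm} would put $w$ or $w'$ on
$\partial\M^+$. This is impossible on $Z^\circ$, so $Q(\nu,\nu')$ is
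quasifuchsian. We conclude that $U=Z^\circ$, and therefore
$\Theta(Z)\subset AH(S)$.

Now choose $r\le r_2$ so small that $|\zeta(\beta)|>K_0+4M+2$ whenever
$|\beta-2|<r$ and $\beta\notin[-2,2]$. For such a $\beta$, let
$\mu\in Y_\beta$. Write $\mu=F_\beta(m(\nu_1))$ and
$\zeta-\mu=F_\beta(m(\nu_2))$. Then $|\zeta-2(\nu_1+\nu_2)|\le2M+0.2$, so
$(\nu_1,\nu_2)\in Z$. By the uniqueness in Lemma \ref{glue},
$\rho_{\beta,\mu}=\Theta(\nu_1,\nu_2)\in AH(S)$. Conversely, every
normalized point of $\hL(\beta)$ lies in $Y_\beta$ by Lemma \ref{subset}.
This proves the first equality.

For the second equality we may assume $0\le\im\mu<\im\zeta$, since both
sides are $\zeta$-periodic. We have
$F_\beta(\M)=\M_\beta^+\cup(-\M_\beta^+)$ and
$$
\{\im z>2.1\}\subset\M_\beta^+\subset\{\im z\ge0.9\}.
$$
So the conditions $\mu-k\zeta\in F_\beta(\M)$ for $k=0,1$ say exactly that
$\mu\in Y_\beta$. When they hold, $|\im(\mu-k\zeta)|\ge2.7$ for all other
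$k$, and the remaining conditions hold as well.
\end{proof}

Together with Section \ref{F}, this proves Theorem \ref{main}.

\section{Horocyclic and tangential convergence}

We finish by applying the formula to the convergence of slices. Throughout
this section $|\beta-2|<r$ and $\beta\notin[-2,2]$.

\subsection{The shape of slices in a horodisk}

\begin{cor}\label{horo}
If $\im\zeta\ge6$, then $\hL(\beta)=H(\M(\zeta))$ for a
$(1+C|\beta-2|)$-quasiconformal homeomorphism $H$ of $\C$ which moves every
point by at most $C|\beta-2|$. The slice $\LL(\beta)$ is locally connected
and has exactly two components.
\end{cor}

\begin{proof}
The map $F_\beta$ is the identity on the boundary of the strip
$\{|\im z|\le\frac12\im\zeta\}$. Let $H=F_\beta$ on this strip, and extend
by $H(z+\zeta)=H(z)+\zeta$. Inside the strip only the terms $k=0$ restrict
$\M(\zeta)$ and $\hL(\beta)$, so $H(\M(\zeta))=\hL(\beta)$.

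Thus $\hL(\beta)$ is locally homeomorphic to $\M^+$, and its components are
the sets $k\zeta+Y_\beta$. The map $t_\beta$ is the quotient map for the
group generated by $z\mapsto\zeta-z$ and $z\mapsto z+2\zeta$. This group
has two orbits on the components, given by the parity of $k$. Finally, a
quotient of a locally connected space is locally connected.
\end{proof}

\subsection{The error term}

\begin{cor}\label{rate}
Every point of the symmetric difference of $\hL(\beta)$ and $\M(\zeta)$
lies within distance $C|\beta-2|$ of $\partial\M+\Z\zeta$. This bound cannot
be replaced by $o(|\beta-2|)$, even for horocyclic convergence.
\end{cor}

\begin{proof}
If the distance from $z$ to $\partial\M$ exceeds $C|\beta-2|$, then
$z\in\M$ if and only if $F_\beta^{-1}(z)\in\M$. Applying this to the points
$z=\mu-k\zeta$ gives the first assertion.

Expanding \eqref{t}, we find
$$
t_\beta(\mu)=-i\mu\left(1+\Bigl(\frac13+\frac{\mu^2}{24}\Bigr)(\beta-2)
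+O(|\beta-2|^2)\right)
$$
for bounded $\mu$. Hence $f_0(\beta)=2i-\frac i3(\beta-2)+O(|\beta-2|^2)$.
Let $\lambda\to0$ with $\arg\lambda=\pi/3$. Then $\im\zeta\to\infty$ and
$$
\im f_0(\beta)=2+\bigl(\tfrac16+o(1)\bigr)|\beta-2|.
$$
By Corollary \ref{horo} and its proof, $f_0(\beta)=H(2i)$ is a boundary
point of $\hL(\beta)$. By \eqref{strip}, it lies in the interior of
$\M(\zeta)$, eventually at distance more than $|\beta-2|/7$ from
$\partial\M+\Z\zeta$. So there are points of the symmetric difference at
least this far from $\partial\M+\Z\zeta$.
\end{proof}

\subsection{Limits of slices}

As in \cite{It}, closed sets $A_n\subset\C$ converge to $A$ in the sense of
Hausdorff if each point of $A$ is a limit of points $a_n\in A_n$, and every
accumulation point of points taken from infinitely many different $A_n$
lies in $A$. Since $t_\beta(\mu)\to-i\mu$ locally uniformly and the slices
are symmetric about $0$, we have $\hL(\beta_n)\to A$ if and only if
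$\LL(\beta_n)\to iA$.

\begin{cor}\label{tan}
Let $\beta_n\to2$ and $\zeta_n=\zeta(\beta_n)$.
\begin{enumerate}
\item If $\im\zeta_n\to\infty$, then $\hL(\beta_n)\to\M$. If
$\im\zeta_n\to0$, then the slices are eventually empty.
\item If $\zeta_n\to\omega$ modulo $2\Z$ and $\im\omega>0$, then every
subsequential limit $A$ of $\hL(\beta_n)$ satisfies
$$
\overline{\inte\M(\omega)}\subset A\subset\M(\omega).
$$
The two bounds coincide for all $\omega$ outside a meager set.
\item Let $\mu_0$ be a point of $\M^+$ with least imaginary part, and let
$\omega=2\mu_0$. Among the sequences in 2, there is one whose slices are
all empty, and another whose slices contain points converging to $\mu_0$.
In particular, $\omega$ does not determine the limit.
\end{enumerate}
\end{cor}

\begin{proof}
Statement 1 follows from Corollary \ref{rate} and from the fact that
$Y_\beta$ is empty when $\im\zeta<1.8$.

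In 2, choose $\omega_n\in\zeta_n+2\Z$ with $\omega_n\to\omega$. By Theorem
\ref{main}, $\mu\in\hL(\beta_n)$ if and only if
$F_{\beta_n}^{-1}(\mu-k\omega_n)\in\M$ for all $k$. For $\mu$ in a compact
set, these conditions hold automatically outside a fixed finite set of
$k$. Since $\M$ is closed and $F_{\beta_n}^{-1}$ tends uniformly to the
identity, both inclusions follow.

For $B$ in a countable base of open disks, the set
$O_B=\{\omega\in\HH:B\cap\inte\M(\omega)\ne\emptyset\}$ is open. Suppose
that $\mu\in B\cap\M(\omega)$. Then $\mu=w+k\omega$ and $\omega=w+w'$ for
some $w,w'\in\M^+$ and $k\in\Z$. Moving $w$ and $w'$ slightly into
$\inte\M^+$ and using \eqref{strip}, we see that
$\omega\in\overline{O_B}$. Hence $\inte\M(\omega)$ is dense in $\M(\omega)$
unless $\omega$ belongs to the meager set $\bigcup_B\partial O_B$.

For 3, first take $\zeta_n=2\mu_0+2n-i/n$ and $\beta_n=2\cos(2\pi/\zeta_n)$.
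Then $|\beta_n-2|=O(n^{-2})$. By Theorem \ref{exact}, a non-empty slice
requires $\im\zeta_n\ge2\im\mu_0-2C|\beta_n-2|$, and this fails for large
$n$. Next let $\zeta_n$ be the solution given by Lemma \ref{glue} for
$w=\mu_0$ and $w'=\mu_0+2n$. Then $\beta_n\to2$ and
$\zeta_n-2n=2F_{\beta_n}(\mu_0)\to\omega$. The points $F_{\beta_n}(\mu_0)$
lie in $Y_{\beta_n}\subset\hL(\beta_n)$ for large $n$, and they converge to
$\mu_0$.
\end{proof}

\begin{rem}
The set $\M(\omega)$ is a proper subset of $\M$, because it omits
$\Z\omega$. So statements 1 and 2 contain Theorem 1.1 of \cite{It}; the two
inclusions in 2 can also be read from the arguments given there. Statement
3 shows that Theorem 6.6(1) of \cite{It}, in the numbering of the arXiv
version, needs an additional hypothesis. Its proof approximates each point
of $\M(\omega)$ by interior points. For $\omega=2\mu_0$, however,
$\M(\omega)$ is non-empty and lies in a countable union of horizontal
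lines. By 2, it is enough to assume that $\M(\omega)$ is the closure of its
interior.
\end{rem}

\end{document}
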